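\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Toric codes and classical spins in two-dimensional stabilizer models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study translation-invariant Pauli stabilizer Hamiltonians in two dimensions without assuming topological order. For qudits of prime dimension, a finite-depth Clifford circuit separates every such model into a classical spin model and a model with no local order parameter. If there is no residual entropy, the latter is a stack of toric codes, and the number of copies together with the module of order parameters is a complete invariant. The toric honeycomb model of Liang and Yu is an example: it is a toric code times an array of Ising chains, and its degeneracy on $M$ rows is $2^{M+1}$ or $2^{M+2}$ rather than four. The decoupling is sharp. For $n$-level qudits in $D\ge2$ dimensions, it holds for all models with commuting local conserved operators if and only if $D=2$ and $n$ is square-free. The counterexamples resist arbitrary finite-depth circuits.
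\end{abstract}

\maketitle

\section{Introduction}

The toric code \cite{kitaev} is the simplest lattice model with anyons, and many other solvable models reduce to it, among them Wen's plaquette model \cite{wen} and the Abelian phase of the Kitaev honeycomb model \cite{kitaev1}. Liang and Yu \cite{ly} proposed a honeycomb model with two commuting operators per plaquette and identified it with the toric code. They also related it to an array of Ising chains, whose larger degeneracy they attributed to the treatment of the boundary conditions.

Many such identifications now follow from a general theorem. After the work of Bomb\'in, Duclos-Cianci and Poulin \cite{bdp,bombin}, Haah \cite{haah21} proved that every translation-invariant topological stabilizer code on prime qudits in the plane is a stack of toric codes, up to a Clifford circuit. Recent work treats CSS codes constructively and in higher dimensions \cite{css}. All these results assume topological order: every local Pauli operator commuting with the Hamiltonian is a stabilizer. This excludes broken symmetries, and we shall see that it excludes the model of Ref.~\cite{ly}.

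Less is known without that assumption. In one dimension only Ising chains and trivial qubits occur \cite{haah13}. In two dimensions, Yoshida \cite{yoshida} classified the models with size-independent degeneracy by the shapes of their logical operators. Perkovi\'c and Placke \cite{pp} gave a structure theorem for purely classical models. Ruba and Yang \cite{ry} introduced the module of order parameters of a general stabilizer code, and listed models with broken symmetries among the cases left for future work.

In this paper we remove the assumption of topological order. The difficulty is that the pattern of broken symmetry can determine a background of anyons, which has to be removed by one local rule for all ground states at once. We show that for prime qudits in the plane such a rule always exists on an enlarged unit cell. This covers ferromagnets, chain arrays and fractal models \cite{nm}, however they are coupled to the anyons, and it yields a classification (Theorem 1).

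Furthermore, we find the exact range of validity of the decoupling (Theorem 2). It fails in three or more dimensions. It also fails in the plane whenever the qudit dimension is divisible by the square of a prime. We begin with the honeycomb model, where the mechanism can be seen by hand.

\section{Toric honeycomb model}

Draw the honeycomb lattice with vertical bonds, which we call dimers. Number the sites of a plaquette $P$ clockwise, so that $(1,2)$ and $(4,5)$ are dimers and $3$ is the top site. The model of Ref.~\cite{ly} is $H=-\sum_P(J_1W_P+J_2\tilde W_P)$ with $J_{1,2}>0$ and
\begin{align}
W_P&=\sigma^y_1\sigma^x_2\sigma^z_3\sigma^y_4\sigma^x_5\sigma^z_6,\nonumber\\
\tilde W_P&=\sigma^x_1\sigma^y_2\sigma^z_3\sigma^x_4\sigma^y_5\sigma^z_6 .
\end{align}
Each dimer has a lower site $b$ and an upper site $w$. Change variables by one CNOT gate per dimer,
\begin{equation}
\mu^y=\sigma^y_b\sigma^x_w,\quad \mu^z=\sigma^z_b,\quad \tau=\sigma^z_b\sigma^z_w .
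\end{equation}
Then $\sigma^x_b\sigma^y_w=\mu^y\tau$ and $\sigma^z_w=\mu^z\tau$. Let $l,r,u,d$ be the dimers to the left of, to the right of, above and below $P$. We obtain
\begin{equation}\label{eq:W}
W_P=Q_P\,\tau_r\tau_d,\qquad \tilde W_P=Q_P\,\tau_l\tau_d ,
\end{equation}
where $Q_P=\mu^y_l\mu^y_r\mu^z_u\mu^z_d$ is Wen's plaquette operator. Every $\tau$ commutes with $H$, and $W_P\tilde W_P=\tau_l\tau_r$ is an Ising bond along a row. If the $\tau$'s are added as stabilizers, one obtains the honeycomb codes of Refs.~\cite{wootton,xyz}, up to single-spin rotations.

\section{Ground states and degeneracy}

Take a torus of $M\ge3$ closed rows with $L\ge3$ plaquettes each. The degeneracy is
\begin{equation}\label{eq:gsd}
2^{M+2}\ \text{ if $L$ and $M$ are even},\qquad 2^{M+1}\ \text{ otherwise}.
\end{equation}
The value four in Ref.~\cite{ly} omits the relations $\prod W_P\tilde W_P=1$, which hold for each row separately.

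To prove Eq.~(\ref{eq:gsd}), note that $W_P=\tilde W_P=1$ for all $P$ means that $\tau$ has a constant value $t_m$ on row $m$, and that $Q_P=t_mt_{m-1}$ on that row. A product of distinct $Q_P$'s is a scalar exactly when it contains the left and right plaquettes of each dimer together, and the upper and lower ones together. It is then a union of rows invariant under $m\to m+2$. The product over row $m$ is $z_{m+1}z_{m-1}$, where $z_m$ is the product of $\mu^z$ over row $m$, so the scalar is $+1$.

For odd $M$ there is one relation. It is satisfied by all $2^M$ choices of the $t_m$, and each choice gives two states. For even $M$ there are two relations. Both require $(\prod_mt_m)^L=1$, and each allowed choice gives four states. This proves Eq.~(\ref{eq:gsd}).

The Ising variables thus fix a background of anyons, $Q_P=t_mt_{m-1}$. In the plane, or for even $L$, it can be removed locally. Select every second dimer $j$ in each row, and let $j'$ be its lower left neighbor. Apply the controlled-$Z$ gates which multiply $\mu^y_j$ by $\tau_j\tau_{j'}$ and fix all $\mu^z$ and $\tau$. Each plaquette has exactly one selected dimer $j\in\{l,r\}$, and
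\begin{equation}
W_P\to Q_P\,(\tau_j\tau_r)(\tau_{j'}\tau_d).
\end{equation}
Both brackets are Ising bonds or the identity. The new stabilizer group is therefore generated by the $Q_P$ and the bonds $\tau_l\tau_r$. A circuit of depth three has turned the model into a toric code and one decoupled Ising chain per row. For odd $L$ and even $M$, Eq.~(\ref{eq:gsd}) is half the degeneracy of this product, so the enlargement of the unit cell was necessary.

\section{Order parameters and anyons}

\subsection{General models}

Put $q$ qudits of dimension $n$ on each site of $\mathbb Z^D$, with $X|a\rangle=|a+1\rangle$ and $Z|a\rangle=e^{2\pi ia/n}|a\rangle$. Pauli operators are finitely supported unless stated otherwise. A \emph{model} is a Hamiltonian $H=-\sum_hJ_h(h+h^\dagger)$ with translation-invariant couplings $J_h>0$, where $h$ runs over the translates of finitely many Pauli operators. We require that the terms commute and generate a group $\mathcal S$ containing no scalar other than $1$. A \emph{ground state} is a state in which every $h$ equals $1$.

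Two Hamiltonians with the same $\mathcal S$ are joined by a linear path of gapped commuting Hamiltonians, so we work with $\mathcal S$. \emph{Periodic} means invariant under $N\mathbb Z^D$ for some $N$. Two models are \emph{equivalent} if, after adding periodic arrays of ancillas stabilized by $Z$, a periodic finite-depth Clifford circuit maps one group onto the other.

We use the polynomial formalism \cite{haah13}. Modulo phases, the Pauli operators form a free module $V=R^{2q}$ over the group ring $R=\mathbb Z_n[\mathbb Z^D]$, and $\mathcal S$ becomes a submodule $S$. Let $S^\perp$ consist of the Pauli operators commuting with $S$, and put
\begin{equation}
\bar S=S^{\perp\perp},\qquad T=\bar S/S .
\end{equation}
Then $S\subset\bar S\subset S^\perp$. We call $T$ the \emph{order module}, since its elements are the local order parameters \cite{ry}. For prime $n$, linear algebra over the fraction field of $R$ gives
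\begin{equation}
\bar S=\{v\in V: fv\in S\text{ for some }0\ne f\in R\}
\end{equation}
(see Ref.~\cite{ry}). Hence $T$ is a torsion module and $V/\bar S$ is torsion-free.

Topological order means $S^\perp=S$. We call a model \emph{locally classical} if only $S^\perp=\bar S$, that is, if the local Pauli operators commuting with $H$ commute with each other. For prime qudits in the plane this is the absence of residual entropy (Sec.~\ref{sec:equiv}). A \emph{classical model} is one generated by products of $Z$'s, with no finite spin flip commuting with all of them.

From now until Sec.~\ref{sec:nogo}, $D=2$ and $n=p$ is prime. We write
\begin{gather}
R=\mathbb F_p[x^{\pm1},y^{\pm1}],\qquad R_N=\mathbb F_p[x^{\pm N},y^{\pm N}],\nonumber\\
I_N=(x^N-1,\,y^N-1)\subset R .
\end{gather}
Enlarging the unit cell to $N\times N$ means regarding all modules as $R_N$-modules. It does not change $\bar S$ or $T$ as groups.

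\medskip\noindent
\textbf{Theorem 1.} \emph{Let $D=2$ and let $n=p$ be prime.}

\emph{(a) For every model, a periodic finite-depth Clifford circuit without ancillas maps $\mathcal S$ onto a product $\mathcal S_0\times\mathcal C$ on complementary sets of qudits. Here $\bar S_0=S_0$, and $\mathcal C$ is a classical model with order module $T$.}

\emph{(b) If the model is locally classical, $\mathcal S_0$ can be taken to be $k\ge0$ copies of the $\mathbb Z_p$ toric code. On an $L\times L$ torus, with $L$ a large multiple of the period, the degeneracy is $p^{2k}\,|T/I_LT|$.}

\emph{(c) Two models are equivalent if and only if $\bar S$ and $\bar S'$ are equivalent and $T\cong T'$ as $R_N$-modules for some $N$. In particular, $k$ and $T$ classify the locally classical models.}
\medskip

The honeycomb model has $k=1$ and $T=R/(x-1)$.

The case $T=0$ of (b) is Haah's theorem \cite{haah21}, which we use in the following form. If $S^\perp=S$, a periodic finite-depth Clifford circuit maps $S$ onto $k$ toric codes and single-qudit $Z$'s, and $k$ is a complete invariant of the equivalence class.

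\subsection{Removal of the anyon background}

The central step is to extend the quotient map $\bar S\to T$ to all Pauli operators. Dually, this is a local linear rule which assigns to each configuration of the order parameters a Pauli pattern creating it.

\medskip\noindent
\textbf{Lemma 1.} \emph{For some $N$ there is an $R_N$-linear map $\pi:V\to T$ which agrees with the quotient map on $\bar S$.}
\medskip

\emph{Proof.} By the exact sequence
\begin{equation}
{\rm Hom}(V,T)\to{\rm Hom}(\bar S,T)\to{\rm Ext}^1(V/\bar S,T),
\end{equation}
the obstruction to the extension is a class $\epsilon\in{\rm Ext}^1_R(V/\bar S,T)$. The obstruction over $R_N$ is the restriction of $\epsilon$. We show that it vanishes for a suitable $N$.

The ring $R$ is a regular domain of dimension two. Therefore the double dual $E$ of the torsion-free module $V/\bar S$ is projective, and the quotient $\mathcal A$ in
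\begin{equation}
0\to V/\bar S\to E\to\mathcal A\to0
\end{equation}
has finite length \cite{eisenbud}. The residue fields are finite, so $\mathcal A$ is a finite set. It is dual to the group of anyon types of $\bar S$. Enlarge the cell until translations act trivially on $\mathcal A$, and call the new ring $R$ again. Now $\mathcal A\cong\mathbb F_p^a$, and $T$ is still finitely generated and torsion.

Since $R$ is free over $R_N$, the module $E$ is projective over every $R_N$. The connecting map gives isomorphisms, compatible with restriction,
\begin{equation}
{\rm Ext}^1_{R_N}(V/\bar S,T)\cong{\rm Ext}^2_{R_N}(\mathbb F_p,T)^a\cong(T/I_NT)^a .
\end{equation}
The last step uses the Koszul resolution of $\mathbb F_p$ on $x^N-1$ and $y^N-1$. The comparison map from this resolution to the one on $x-1$ and $y-1$ multiplies the two generators in degree one by $\nu_x=\sum_{i<N}x^i$ and $\nu_y=\sum_{j<N}y^j$. In degree two it multiplies by $\nu_x\nu_y$. Restriction from $R$ to $R_N$ therefore acts on each component as
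\begin{equation}\label{eq:res}
t+I_1T\ \mapsto\ \nu_x\nu_y\,t+I_NT .
\end{equation}

Choose a nonzero polynomial $f$ with $fT=0$, of degree at most $w$ in each of $x$ and $y$. Let $N>w$ be a power of $p$. With $u_1=x-1$ and $u_2=y-1$, we have in characteristic $p$
\begin{equation}
I_N=(u_1^N,u_2^N),\qquad \nu_x\nu_y=u_1^{N-1}u_2^{N-1}.
\end{equation}
Expand $f$ in $u_1,u_2$, and let $c\,u_1^iu_2^j$ be a nonzero term of lowest total degree. Every other term has a larger power of $u_1$ or of $u_2$. Hence
\begin{equation}
u_1^{N-1-i}u_2^{N-1-j}f\equiv c\,\nu_x\nu_y\pmod{I_N}.
\end{equation}
Since $fT=0$, it follows that $\nu_x\nu_yT\subset I_NT$. The map (\ref{eq:res}) is zero. $\square$

The class $\epsilon$ is the anyon charge per cell induced by the order parameters. It is an analogue of the background charge in the theory of translation symmetry fractionalization \cite{eh}. The lemma says that the total charge in a large cell can be written as a sum of local currents through its sides.

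\section{Mapping to toric codes and classical spins}

\subsection{Clifford transformation}

Take the cell of Lemma 1 as the unit cell, so that $\pi$ is $R$-linear. Choose any presentation $T=F/K$ with $F=R^m$, and add $m$ ancillas per cell. For $g\in F$, let $Z(g)$ be the product of ancilla $Z$'s whose exponents are the coefficients of $g$.

\medskip\noindent
\textbf{Lemma 2.} \emph{A periodic finite-depth Clifford circuit maps $S\oplus Z(F)$ onto $\bar S\oplus Z(K)$.}
\medskip

\emph{Proof.} Let $\kappa:F\to T$ be the projection. As $F$ and $V$ are free, there are $R$-linear maps $\eta:F\to\bar S$ and $\rho:V\to F$ with $\pi\eta=\kappa$ and $\kappa\rho=\pi$. They satisfy
\begin{gather}
\rho(S)\subset K,\qquad \eta(K)\subset S,\nonumber\\
g-\rho\eta g\in K,\qquad S+\eta(F)=\bar S.\label{eq:four}
\end{gather}

Define $[G,v]$ by $Gv=e^{2\pi i[G,v]/p}\,vG$. For an ancilla $a$ and a Pauli operator $G$ on the original qudits, normalized by $G^p=1$, consider the gate
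\begin{equation}
\Lambda_a(G)=\sum_{c\in\mathbb F_p}|c\rangle\langle c|_a\otimes G^c .
\end{equation}
Conjugation by it fixes $Z_a$, sends $X_a$ to $X_aG$, and sends a Pauli operator $v$ on the original qudits to $vZ_a^{[G,v]}$.

First we copy the order parameters. Let $e_a\in F$ be the element with $Z(e_a)=Z_a$. Rotate each $Z_a$ into $X_a$, apply all gates $\Lambda_a(\eta e_a)$, and rotate back. The operators $\eta e_a$ commute with each other and with $S$. The stabilizer module becomes
\begin{equation}
\{s+\eta g+Z(g):\ s\in S,\ g\in F\}.
\end{equation}

Next we undo their effect on the original qudits. The coefficient of $e_a$ in $-\rho v$ is a linear function of the part of $v$ near $a$. It therefore equals $[G_a,v]$ for a Pauli operator $G_a$ supported near $a$. Apply all gates $\Lambda_a(G_a)$. They need not commute, but in any order they send $v+Z(g)$ to $v+Z(g-\rho v)$. The module becomes
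\begin{equation}
\{s+\eta g+Z(g-\rho\eta g-\rho s):\ s\in S,\ g\in F\}.
\end{equation}
By Eq.~(\ref{eq:four}) it is contained in $\bar S\oplus Z(K)$. Taking $g\in K$ and $s=-\eta g$ shows that it contains $Z(K)$. Since $S+\eta(F)=\bar S$, it equals $\bar S\oplus Z(K)$.

All gates have bounded range, so they fit into finitely many periodic layers. $\square$

Because $T$ is torsion, $K$ has full rank in $F$, and no finite spin flip commutes with $Z(K)$. Thus $Z(K)$ is a classical model, and its order module is $F/K=T$.

\subsection{Ancillas and signs}

The ancillas can be taken from the system itself. We may assume $S\ne0$. Pick a nonzero $h\in S$ supported in a $b\times b$ box. An $N\times N$ cell contains $\lfloor N/b\rfloor^2$ translates of $h$ with disjoint supports. One Clifford gate on each support turns that translate into a single $Z$. Every element of $\bar S$ commutes with these $Z$'s, so these qudits split off from both $S$ and $\bar S$ as ancillas. The remaining model has the same $T$, and it inherits the map $\pi$.

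We need only $O(N)$ ancillas per cell. Indeed, let $f\ne0$ annihilate $T$ and have degree at most $w$ in each variable. The polynomials of degree less than $N$ in each variable generate $R$ over $R_N$. Modulo $f$ they span a space of dimension at most
\begin{equation}\label{eq:count}
N^2-(N-w)^2\le2wN .
\end{equation}
Since $T$ is a quotient of a fixed power of $R/(f)$, it has $O(N)$ generators over $R_N$. For large $N$ the system supplies enough ancillas to apply Lemma 2 over $R_N$.

The signs can also be fixed periodically. Two periodic stabilizer groups with the same module $S$ differ by a homomorphism $\chi:S\to\mathbb F_p$ which vanishes on $I_NS$ for some $N$. By the Artin--Rees lemma \cite{eisenbud}, $S\cap I_N^{\,j}V\subset I_NS$ for some $j$. If $N'=Np^s$ with $p^s\ge j$, then $I_{N'}\subset I_N^{\,j}$. So $\chi$ descends to the image of $S$ in the finite vector space $V/I_{N'}V$, and it extends linearly to that space. The extension is the commutator with a periodic infinite product of single-qudit Pauli operators. This single layer maps one group onto the other.

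\subsection{Equivalence and degeneracy}\label{sec:equiv}

We can now complete the proof of Theorem 1. Part (a) follows from Lemmas 1 and 2 and the preceding subsection. Unused ancillas are counted with $\mathcal C$.

If the model is locally classical, then $S_0^\perp=S_0$, and Haah's theorem applies to $S_0$. We count its trivial qudits with $\mathcal C$ as well. The circuit descends to large tori compatible with its period. There each transformed term is a product of terms of the normal form, and conversely, so the ground spaces correspond. The toric codes contribute $p^{2k}$ states. The ground configurations of $Z(K)$ are the linear functions on $F/I_LF$ vanishing on $K$, and there are $|T/I_LT|$ of them. This proves (b).

For (c), an equivalence maps $\bar S$ to $\bar S'$, and ancillas do not change $T$, so the conditions are necessary. Conversely, choose a cell for which Lemma 1 holds for both models and $T\cong T'$. Using the same presentation in Lemma 2 makes the models equivalent to $\bar S\oplus Z(K)$ and $\bar S'\oplus Z(K)$, which are equivalent to each other. $\square$

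The hypothesis in (b) has a thermodynamic meaning. We have ${\rm rank}\,S^\perp=2q-{\rm rank}\,S$, so a model is locally classical exactly when ${\rm rank}\,S=q$. On an unfrustrated $L\times L$ torus, the logarithm to base $p$ of the degeneracy is
\begin{equation}
\dim\frac{V}{S+I_LV}-qL^2=(q-{\rm rank}\,S)L^2+O(L).
\end{equation}
For the estimate, note that $V/S$ admits maps to and from a free module of the same rank with torsion cokernels. By Eq.~(\ref{eq:count}), these cokernels have dimension $O(L)$ modulo $I_L$. Thus (b) covers precisely the models with zero entropy per site.

Suppose in particular that the model is unfrustrated on all large tori and has bounded degeneracy. The module $T$ is residually finite, and each finite quotient of it factors through $T/I_LT$ for some admissible $L$. By (b), $T$ must be finite. On a larger cell $T=\mathbb F_p^m$, and we may take $K=I_1F$. The model is then equivalent to $k$ toric codes and $m$ nearest-neighbor $p$-state ferromagnets. This strengthens Yoshida's classification \cite{yoshida} to an equivalence by Clifford circuits.

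\section{Models which cannot be decoupled}\label{sec:nogo}

\subsection{Arbitrary local transformations}

We now allow any $D\ge2$ and $n\ge2$, and a much wider class of transformations. Add finite-dimensional ancillas in a pure product state. Consider an isomorphism of the algebra of local operators onto that of a lattice with site spaces $\mathcal H^C_{\mathbf r}\otimes\mathcal H^Q_{\mathbf r}$. We require only that it and its inverse enlarge supports by at most some distance $\ell$. This includes every finite-depth circuit, whether or not it is Clifford or periodic.

We say that a model \emph{decouples} if, for some such transformation, every pure ground state takes the form
\begin{equation}\label{eq:dec}
\Big(\bigotimes_{\mathbf r}\xi_{\mathbf r}\Big)\otimes\phi .
\end{equation}
Here $\xi_{\mathbf r}$ is a pure state of $\mathcal H^C_{\mathbf r}$, and $\phi$ is a state of the $Q$ factors which is the same for all ground states.

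\medskip\noindent
\textbf{Theorem 2.} \emph{Let $D\ge2$ and $n\ge2$. All locally classical models with $n$-level qudits on $\mathbb Z^D$ decouple if and only if $D=2$ and $n$ is square-free.}
\medskip

We shall use two facts.

(i) Suppose a locally generated stabilizer group has $S^\perp=S$. In a ground state, a Pauli operator has zero expectation unless it commutes with every generator, in which case it is proportional to a stabilizer. So the ground state is unique and pure. Moreover, expectations factorize over regions no two of which are touched by the same generator, because a product of Pauli operators in such regions commutes with all generators only if each factor does.

(ii) In Eq.~(\ref{eq:dec}), $\xi_{\mathbf r}$ is determined by the restriction of the original state to the ball of radius $\ell$ about $\mathbf r$.

Let $D=2$ and let $n$ be square-free. By the Chinese remainder theorem, the qudits and the group $\mathcal S$ factorize over the primes dividing $n$. Apply Theorem 1(b) to each factor. By (i), the toric codes are in a fixed pure state $\phi$. On the classical qudits every Pauli operator containing an $X$ has zero expectation, so a pure ground state is a single configuration there. This proves the ``if'' part.

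For the converse we put qudits on the edges of $\mathbb Z^D$. Let $A_{\mathbf r}$ be the product of $X$ on the outgoing and $X^{-1}$ on the incoming edges at $\mathbf r$. Let $B$ be the oriented product of $Z$ around a plaquette. For a 1-cochain $a$, the operator $X^a=\prod_eX_e^{a(e)}$ multiplies the eigenvalue of $B$ by $e^{2\pi i\,{\rm d}a/n}$. Recall that finite 1-cycles are boundaries, and that for $D\ge2$ finitely supported 1-cocycles are coboundaries of finitely supported 0-cochains.

\subsection{Three and more dimensions}

For $D\ge3$, keep all $A_{\mathbf r}$ and all $B$ except those parallel to the $(1,2)$ plane. If a finite $X^a$ commutes with the terms, then ${\rm dd}a=0$ shows that $({\rm d}a)_{12}$ is constant along direction $3$, and hence zero. So $S^\perp$ is the full toric code group, and the model is locally classical.

Let $\omega_0$ be the toric code state. Let $\omega_1$ have the same eigenvalues, except that $B=e^{2\pi i/n}$ on the omitted plaquettes at $r_1=r_2=0$. Both are pure ground states. We can obtain $\omega_1$ from $\omega_0$ by applying $X$ to all edges in direction $2$ with $r_2=0$ and $r_1\ge1$. We can equally apply $X^{-1}$ to those with $r_2=0$ and $r_1\le0$.

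A ball of radius $\ell$ far from the set $r_1=r_2=0$ misses one of these two supports, so the states agree on it. If the model decoupled, (ii) and Eq.~(\ref{eq:dec}) would make them agree on every operator supported far from that set. But a large Wilson loop around it equals $1$ in $\omega_0$ and $e^{2\pi i/n}$ in $\omega_1$. So the model does not decouple.

The same argument applies to the planar toric code with one plaquette term omitted. Translation invariance is therefore essential in Theorem 1.

\subsection{Qudit dimension with a square factor}

Let $D=2$ and $p^2\mid n$ with $p$ prime, and put $\zeta=e^{2\pi i/p}$. Write $Z_j(\mathbf r)$ for $Z$ on the edge from $\mathbf r$ to $\mathbf r+\mathbf e_j$. Consider
\begin{align}
H&=-\sum_{\mathbf r}\big(A_{\mathbf r}^{\,p}+B_{\mathbf r}+C_{\mathbf r}+{\rm h.c.}\big),\nonumber\\
C_{\mathbf r}&=\big[Z_2(\mathbf r)Z_1(\mathbf r+\mathbf e_1)^{-1}\big]^{n/p}.\label{eq:model}
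\end{align}
The terms commute. The terms $C_{\mathbf r}$ and $B_{\mathbf r}$ force the gauge field modulo $p$ to follow a fractal rule, which for $p=2$ is the Fibonacci rule of Ref.~\cite{yoshida13}.

For a function $g$ on $\mathbb Z^2$, define a 1-cochain by $\alpha[g]_1(\mathbf r)=g(\mathbf r)$ and $\alpha[g]_2(\mathbf r)=g(\mathbf r+\mathbf e_1)$. Then $X^{\alpha[g]}$ commutes with every $C_{\mathbf r}$, and
\begin{equation}
{\rm d}\alpha[g]=\mathcal Lg,\qquad \mathcal L=1-x+x^2-y,
\end{equation}
where $(xg)(\mathbf r)=g(\mathbf r+\mathbf e_1)$ and $(yg)(\mathbf r)=g(\mathbf r+\mathbf e_2)$.

The model is locally classical. If a finite $X^a$ commutes with the terms, then $a\equiv\alpha[g]$ and $\mathcal Lg\equiv0$ modulo $p$, with $g$ finitely supported. This forces $g\equiv0$. So $a$ is a cocycle with values in $p\mathbb Z_n$, and $X^a$ is a product of $A^p$'s. A finite product of $Z$'s commutes with the $A^p$'s exactly when its exponents form a cycle modulo $n/p$. Hence
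\begin{equation}\label{eq:max}
S^\perp=\langle A_{\mathbf r}^{\,p},\ B_{\mathbf r},\ Z_e^{n/p}\rangle ,
\end{equation}
which is Abelian. Let $\omega_0$ be the pure state in which all generators in Eq.~(\ref{eq:max}) equal $1$.

The equation $\mathcal Lg=\delta$, with $\delta$ the unit mass at the origin, has three integer solutions
\begin{align}
g_1&=\sum_{k\ge0}(x-x^2+y)^k\delta,\nonumber\\
g_2&=x^{-2}\sum_{k\ge0}(x^{-1}-x^{-2}+x^{-2}y)^k\delta,\\
g_3&=-y^{-1}\sum_{k\ge0}y^{-k}(1-x+x^2)^k\delta .\nonumber
\end{align}
Each sum is finite at every point. The supports lie in the cones spanned by $\{(-1,0),(0,-1)\}$, by $\{(1,0),(2,-1)\}$ and by $\{(0,1),(-2,1)\}$, respectively. These cones meet only at the origin. Such a three-armed structure is familiar from Ledrappier's example \cite{ledrappier}. Each $\alpha_i=\alpha[g_i]$ creates one unit of flux at the origin.

For $t=(t_1,t_2,t_3)\in\mathbb F_p^3$ with $t_1+t_2+t_3=0$, choose integer lifts with sum zero. Let $\omega_t$ be obtained from $\omega_0$ by applying $X^{\sum_it_i\alpha_i}$. The fluxes cancel, so $\omega_t$ is a pure ground state, with
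\begin{equation}\label{eq:eig}
\omega_t(Z_e^{n/p})=\zeta^{\sum_it_i\alpha_i(e)} .
\end{equation}
By (i), it does not depend on the lifts. On a ball meeting the support of $\alpha_i$ only, it depends only on $t_i$. On a ball meeting none of the supports, it equals $\omega_0$.

Suppose that the model decouples. Take a large counterclockwise square loop $\gamma$ centered at the origin. Among the sites within distance $\ell$ of $\gamma$, let $\mathcal N_i$ be those whose ball of radius $\ell$ meets the support of $\alpha_i$. Let $\mathcal R_i$ be the $\ell$-neighborhood of $\mathcal N_i$. For large $\gamma$, the three regions $\mathcal R_i$ are as far apart as we wish.

By (ii), for $\mathbf r\in\mathcal N_i$ the factor $\xi_{\mathbf r}$ of $\omega_t$ depends only on $t_i$. At the other sites within distance $\ell$ of $\gamma$ it does not depend on $t$. On $\mathcal N_i$, choose single-site unitaries taking the factors of $\omega_0$ to those of $\omega_t$. Let $U_i(t_i)$ be their product, written in the original variables, with $U_i(0)=1$. It is supported in $\mathcal R_i$. For every operator $O$ supported on $\gamma$,
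\begin{equation}\label{eq:paste}
\omega_t(O)=\omega_0(U^\dagger OU),\quad U=U_1(t_1)U_2(t_2)U_3(t_3).
\end{equation}

Now use the Wilson loop
\begin{equation}
W_\gamma=\prod_{e\in\gamma}Z_e^{\pm n/p^2},
\end{equation}
with signs given by the orientation. It is a product of $B$'s, so it equals $1$ in every ground state. Since it is a product of single-site unitaries, $\Delta_i=U_i^\dagger W_\gamma U_iW_\gamma^\dagger$ is supported in $\mathcal R_i$, and $U^\dagger W_\gamma U=\Delta_1\Delta_2\Delta_3W_\gamma$. Equation~(\ref{eq:paste}) and the factorization in (i) give
\begin{equation}\label{eq:three}
1=\omega_t(W_\gamma)=\lambda_1(t_1)\lambda_2(t_2)\lambda_3(t_3),
\end{equation}
where
\begin{equation}
\lambda_i(t_i)=\omega_0(\Delta_i)=\omega_0\big(U_i(t_i)^\dagger W_\gamma U_i(t_i)\big)
\end{equation}
and $\lambda_i(0)=1$. Setting $t_3=0$, and then $t_2=0$, gives $\lambda_2(s)=\lambda_3(s)=\lambda_1(-s)^{-1}$. Equation~(\ref{eq:three}) then says that $\lambda_1(s+s')=\lambda_1(s)\lambda_1(s')$ on $\mathbb F_p$. Hence $\lambda_1(1)^p=1$.

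Consider the state $\psi(O)=\omega_0\big(U_1(1)^\dagger OU_1(1)\big)$, in which only the first arm is present. We have $|\psi(W_\gamma)|=1$, so $\psi$ is an eigenstate of the unitary $W_\gamma$, and
\begin{equation}\label{eq:one}
\psi(W_\gamma^{\,p})=\lambda_1(1)^p=1 .
\end{equation}

On the other hand, $\psi(Z_e^{n/p})=\zeta^{\alpha_1(e)}$ for every edge $e$ of $\gamma$. For $e$ outside $\mathcal R_1$, both sides equal $1$. For $e$ in $\mathcal R_1$, this follows from Eqs.~(\ref{eq:eig}) and (\ref{eq:paste}) with $t=(1,-1,0)$, because $\mathcal R_2$ is far from $\mathcal R_1$. So $\psi$ is a common eigenstate of these operators. Their oriented product is $W_\gamma^{\,p}$, and ${\rm d}\alpha_1=\delta$ gives
\begin{equation}
\psi(W_\gamma^{\,p})=\zeta^{\sum_{e\in\gamma}\pm\alpha_1(e)}=\zeta\ne1 .
\end{equation}
This contradicts Eq.~(\ref{eq:one}). The model (\ref{eq:model}) does not decouple, and Theorem 2 is proved. $\square$

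For $n=4$ the argument has a simple reading. Each arm carries an odd flux, $\pm1$ modulo $4$. A local rule would have to fix these three signs so that every pair of them cancels, which is impossible. The effect is akin to the fractionalization of fractal symmetries \cite{stephen}, but here the symmetry is spontaneously broken and the circuit is not required to respect it.

\section{Conclusions}

For prime qudits in the plane, the local order parameters of any translation-invariant stabilizer Hamiltonian can be split off by a Clifford circuit. Without residual entropy, what remains is a stack of toric codes, and $k$ and $T$ determine the model up to equivalence. The toric honeycomb model contains both a toric code and an Ising chain array, as independent factors. The separation can fail in higher dimensions, and already in the plane for four-level qudits, whatever finite-depth circuit is used.

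Two problems are not settled here. For models with residual entropy, Theorem 1 reduces the classification to the case $\bar S=S$, the setting of topological subsystem codes \cite{bombin}, which we have not classified. In the cases where Theorem 2 gives counterexamples, we have not determined which individual models still decouple.

\end{document}
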